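\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Pseudoconvex CR Structures and\\Simply Connected 7-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\PS}{\mathfrak{P}}
\newcommand{\Om}{\Omega_7(\pi ,c)}
\newcommand{\Lk}{\mathrm{Lk}_7(\pi ,c)}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.} }{\hfill$\Box$\par\vspace{2mm}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\section{Introduction}
The subject of this paper is the existence of strictly pseudoconvex CR
structures, and of Stein fillings, on closed, simply connected 7-manifolds.
A contact manifold is {\em holomorphically fillable} if it is the strictly
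pseudoconvex boundary of a compact complex manifold, and {\em Stein
fillable} if that manifold can be taken to be Stein. In dimensions at least
five, the first condition is equivalent to the existence of a strictly
pseudoconvex CR structure with the given contact
distribution~\cite{bout75,hala75}. Every almost contact structure is
homotopic to a contact structure~\cite{bem15}, but the structures obtained
in this way are overtwisted and have no filling. Which of them are
homotopic to fillable ones is a separate question.

Existence results for simply connected 5-manifolds and 2-connected
7-manifolds go back to Geiges~\cite{geig91,geig97}. Bowden, Crowley and
Stipsicz posed the Stein realization problem in
general~\cite[Problem~1.1]{bcs14}, translated it into a bordism problem, and
solved it for simply connected 7-manifolds with $\pi_2$ torsion free: on
these, every almost contact structure is Stein
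fillable~\cite[Theorem~1.3]{bcs14}. We settle both the holomorphic and the
Stein question for all simply connected 7-manifolds. In the presence of
torsion the two answers differ.

\begin{thm}
\label{thm:cr}
Every almost contact structure on a closed, simply connected $7$-manifold is
homotopic to a holomorphically fillable contact structure.
\end{thm}

\begin{thm}
\label{thm:stein}
Let $\varphi$ be an almost contact structure on a closed, simply connected
$7$-manifold~$M$, and let $u:M\rightarrow K=K(\pi_2(M),2)$ induce the
identity on~$\pi_2$. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $\varphi$ is homotopic to a Stein fillable contact
structure.
\item[{\rm (ii)}] $u_*[M]=0$ in $H_7(K;\Z )$.
\item[{\rm (iii)}] Every torsion class in $H_4(M;\Z )$ is spherical.
\end{itemize}
\end{thm}

An oriented 7-manifold is almost contact exactly when its third integral
Stiefel--Whitney class $W_3$ vanishes~\cite[Lemma~4.1]{bcs14}. So a closed,
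simply connected 7-manifold carries a strictly pseudoconvex CR structure if
and only if $W_3=0$.

Seven is the largest dimension in which Theorem~\ref{thm:cr} can hold. By a
theorem of Bungart~\cite{bung92}, cf.~\cite{pope08}, on a holomorphically
fillable $(2n-1)$-manifold any product of rational cohomology classes of
degrees at most $n-2$ vanishes if its total degree exceeds~$n$. This rules
out the almost contact manifolds $\CP^{n-2}\times S^3$, $n\geq 5$. For Stein
fillings the same vanishing holds with arbitrary coefficients, and this was
used in \cite{ekp06,pope08} to separate the two notions of fillability. On
a simply connected 7-manifold that criterion is empty, because $H^6=0$.

We shall show that the relevant bordism group is generated by links of
isolated complex singularities, and then pass from these to $M$ by surgery.
For contact structures on 5-manifolds, an argument of this type with lens
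spaces as generators was given by Geiges and Thomas~\cite{geth98}. The
reader is assumed to know the language of modified
surgery~\cite{krec99,bcs14}. From Stein geometry we need the following three
results.
\begin{itemize}
\item[(S1)] Let $W$ be a compact cobordism of dimension $2n\geq 6$, built on
$\partial_-W$ with handles of index at most~$n$. Let $J$ be an almost
complex structure on $W$ which is integrable near $\partial_-W$ and makes
this hypersurface, cooriented by the inward normal, strictly pseudoconvex.
Then $J$ is homotopic, relative to a neighbourhood of $\partial_-W$, to a
complex structure for which $\partial_+W$ is a strictly pseudoconvex
boundary (Eliashberg~\cite{elia90}, see~\cite[Chapter~8]{ciel12}).
\item[(S2)] A closed almost contact manifold of dimension $2n-1\geq 5$ is
Stein fillable if and only if it is null-bordant in its complex normal
$(n-2)$-type \cite[Theorem~1.2]{bcs14}. In our case this type is described
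in Section~3.
\item[(S3)] Every almost contact structure on $S^7$ is Stein fillable (a
special case of \cite[Theorem~1.3]{bcs14}).
\end{itemize}

\section{The spaces $K(\pi ,2)$}
Let $\pi$ be a finitely generated abelian group, written as a sum of cyclic
groups of infinite or prime power order, and let $K=K(\pi ,2)$. Homology has
integer coefficients unless others are indicated.

Given a prime~$p$, let $C_1,\ldots ,C_s$ be those summands which are
infinite or $p$-groups. The others do not affect the $p$-local homology
of~$K$. Choose generators $h_i\in C_i$, and number the summands so that
their orders satisfy $\infty\geq m_1\geq\cdots\geq m_s$. Call an index $j$
{\em finite} if $m_j<\infty$, and let $s'$ be the number of finite indices.
Write $K_i=K(C_i,2)$, and let $y_i\in H^2(K;C_i)$ be the fundamental class
of this factor. For finite~$j$, let $z_j=\beta y_j\in H^3(K;\Z )$ be its
integral Bockstein. Reductions of coefficients are not marked in the
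notation.

We rely on three classical facts, see \cite{cart55}, \cite{serr53}
and~\cite{whit50}, respectively.
\begin{itemize}
\item[(1)] For finite~$j$, with $m=m_j$, the groups $H_r(K_j)$ for
$r=2,3,4,5,7$ are cyclic of orders
\[ m,\quad 1,\quad m\gcd (2,m),\quad \gcd (2,m),\quad \gcd (6,m).\]
For $p=3$ the reduced power $P^1z_j$ is nonzero on $H_7(K_j)$.
\item[(2)] Let $p=2$. In degrees at most~8, $H^*(K;\Z_2)$ agrees with the
polynomial algebra on the classes $y_i$, $z_j$ and $\zeta_j=\Sq^2z_j$. The
Adem relations give
\[ \Sq^1z_j=0,\qquad \Sq^1\zeta_j=z_j^2,\qquad \Sq^2\zeta_j=0.\]
In particular, $\zeta_j$ has no integral lift, so it is nonzero on the
generator $r_j$ of $H_5(K_j)$.
\item[(3)] If $M$ is simply connected and $u:M\rightarrow K$ is an
isomorphism on~$\pi_2$, then $\pi_4(M)\rightarrow H_4(M)\rightarrow H_4(K)$
is exact.
\end{itemize}

For a class $y$ of degree two with coefficients in~$\Z_m$, let $\PS (y)$
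denote its Pontrjagin square, with coefficients in~$\Z_{2m}$, if $m$ is
even, and $y^2$ if $m$ is odd. It reduces to $y^2$ mod~$m$ and satisfies
$\PS (y+x)=\PS (y)+2yx+x^2$ for integral~$x$. For $\alpha\in H_7(K)$ and
finite indices $j<k$ define
\[ \kappa_{j;ik}(\alpha )=\langle z_jy_iy_k,\alpha\rangle\in\Z_{m_k}
\quad (1\leq i<k),\qquad
\kappa_{j;kk}(\alpha )=\langle z_j\PS (y_k),\alpha\rangle .\]
Here $i$ may equal $j$ and need not be finite. Together these numbers form a
homomorphism $\kappa$ from $H_7(K)$ to a sum of cyclic $p$-groups, whose
standard generators we call $e_{j;ik}$, $i\leq k$. Notice that
$\kappa (\alpha )$ depends only on the cap products
$z_j\cap\alpha\in H_4(K)$.

Put $g_{jk}=2m_k$ if $p=2$ and $m_j>m_k$, and $g_{jk}=m_k$ otherwise. Set
\[ q_p=\prod_{j<k,\;j\;\mathrm{finite}}m_k^{k-1}g_{jk}.\]

\begin{lem}
\label{lem:kunneth}
The group $H_7(K)$ is finite. Its $p$-primary part has order $2^{ss'}q_2$
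for $p=2$, order $3^{s'}q_3$ for $p=3$, and order $q_p$ for $p\geq 5$.
\end{lem}

\begin{pf}
The reduced homology of $K_1\times\cdots\times K_s$ is the sum of that of
the smash products of distinct factors. Those with four or more factors are
7-connected. A single factor contributes $H_7(K_j)$, given by~(1).

For two factors, with $j<k$, the K\"unneth theorem gives the tensor products
$C_j\otimes H_5(K_k)$ and $H_5(K_j)\otimes C_k$, and the torsion products
$\mathrm{Tor}(H_4(K_j),C_k)$ and $\mathrm{Tor}(C_j,H_4(K_k))$. The tensor
products and the single factors together account for the stated powers of 2
and~3. The torsion products vanish unless $j$ is finite, and then they have
orders $m_k$ and~$g_{jk}$.

For three factors, with largest index~$k$, the vanishing of $H_3(K_i)$ shows
that we obtain the first homology of the derived tensor product of the three
cyclic groups. This has one summand $\Z_{m_k}$ for each finite index among
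the two smaller ones. So the triples contribute one factor $m_k$ for each
finite $j<k$ and each $i<k$ with $i\neq j$. With the torsion products above,
this gives~$q_p$.
\end{pf}

\section{Bordism classes of links and a reduction theorem}
Let $c\in H^2(K;\Z )=\mathrm{Hom}(\pi ,\Z )$, and let $L_c$ be the line
bundle with this Chern class. Write $\Om$ for the bordism group of closed,
stably complex 7-manifolds $N$ with a map $f:N\rightarrow K$ and an
isomorphism $\det TN\cong f^*L_c$. Such a structure is a lift to the
homotopy pullback $B\simeq B\SU\times K$ of
\[ B\U\stackrel{c_1}{\longrightarrow}K(\Z ,2)
\stackrel{c}{\longleftarrow}K.\]
The Thom spectrum is $M\SU\wedge T$, where $T$ is that of the virtual bundle
$1-L_c$ over~$K$. Hence there is a spectral sequence
\[ E^2_{a,b}=H_a(K;\Omega_b^{\SU})\Longrightarrow\Omega_{a+b}(\pi ,c).\]
The groups $\Omega_b^{\SU}$ for $b=0,\ldots ,7$ are
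$\Z ,\Z_2,\Z_2,0,\Z ,0,\Z ,0$, see~\cite{cofl66}. Since
$H_1(K)=H_3(K)=0$, the only terms of total degree seven are
\[ E^2_{7,0}=H_7(K),\qquad E^2_{6,1}=H_6(K;\Z_2),\qquad
E^2_{5,2}=H_5(K;\Z_2).\]
In particular $\Om$ is finite. The edge homomorphism is
$\mu (N,f)=f_*[N]$, and we continue to write $\kappa$ for $\kappa\circ\mu$.

By a {\em link} we mean the intersection of a small sphere about $0$ with an
affine variety of pure complex dimension four that is smooth away from~$0$.
It need not be connected. It inherits a stably complex structure, and by
resolution of singularities it is holomorphically fillable. Let
$\Lk\subset\Om$ consist of the classes represented by disjoint unions of
links. This set is closed under addition and contains the zero class,
represented by~$S^7$. As $\Om$ is finite, $\Lk$ is a subgroup.

Now let $(M,\varphi )$ be as in Theorem~\ref{thm:stein}. Take
$\pi =\pi_2(M)$ and define $c$ by $u^*c=c_1(\varphi )$. The resulting map
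$M\rightarrow B$ is 3-connected, because $\pi_3(B)=0$, and
$B\rightarrow B\U$ is an isomorphism on all higher homotopy groups. So, up
to passing from tangent to normal bundles, $B$ is the complex normal 2-type
that appears in~(S2).

\begin{thm}
\label{thm:reduction}
If the class of $(M,\varphi ,u)$ lies in $\Lk$, then $\varphi$ is homotopic
to a holomorphically fillable contact structure.
\end{thm}

Our main task is then the following computation, which occupies Sections 4
to~6.

\begin{thm}
\label{thm:group}
For all $\pi$ and $c$ we have $\Lk =\Om$. For each prime~$p$, the
$p$-primary part of this group has order~$q_p$, and $\kappa$ is injective on
it.
\end{thm}

Theorem~\ref{thm:cr} is the combination of these two statements. We deduce
Theorem~\ref{thm:stein} before returning to the proof of
Theorem~\ref{thm:reduction}.

\vspace{2mm}

\begin{pf}[Proof of Theorem~\ref{thm:stein}]
By (S2), condition (i) says that the class of $M$ in $\Om$ is zero. This
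implies~(ii). The map $u^*$ takes $H^3(K;\Z )=\mathrm{Ext}(\pi ,\Z )$ onto
the torsion subgroup of $H^3(M;\Z )$. So the torsion classes in $H_4(M)$ are
the classes $u^*z\cap [M]$, and by~(3) condition (iii) is equivalent to
\[ z\cap u_*[M]=0\quad\mbox{for all}\;z\in H^3(K;\Z ).\]
This follows from~(ii). It implies in turn that $\kappa (u_*[M])=0$ for
every prime, and hence (i) by Theorem~\ref{thm:group}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:reduction}]
The surgery argument is that of \cite{bcs14,bcs15}. Let $W$ be a $B$-bordism
from a disjoint union $N$ of links to~$M$. We may assume that $N$ is not
empty. By surgery in the interior \cite[Proposition~4]{krec99} we make
$W\rightarrow B$ 4-connected. Then $(W,M)$ is 3-connected. By Wall's
theorem~\cite[Theorem~3]{wall71}, $W$ has a handle decomposition on $M$ with
all indices at least~4. Dually, it is built on $N$ with handles of index at
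most~4.

The fibrations
$\SO (2r)/\U (r)\rightarrow\SO (2r+2)/\U (r+1)\rightarrow S^{2r}$ show that
the pair $(\SO /\U ,\SO (8)/\U (4))$ is 7-connected. So the complex
structure of the varieties near $N$ extends to an almost complex structure
on $W$ in the given stable class. Apply (S1) and glue in a holomorphic
filling of~$N$. This gives a holomorphically fillable contact structure
$\xi$ on $M$ which is stably homotopic to~$\varphi$.

Since $\SO (7)/\U (3)=\SO (8)/\U (4)$, the same connectivity shows that
$\xi$ and $\varphi$ are homotopic as almost contact structures outside a
ball. Thus $(M,\varphi )$ is the connected sum of $(M,\xi )$ and an almost
contact 7-sphere. Fill the latter by~(S3), and join the two fillings by a
1-handle, using (S1) once more.
\end{pf}

\section{An upper bound for the bordism group}
We first show that bordism classes are detected by homology. On
$H^*(K;\Z_2)$ put $Dv=\Sq^2v+cv$. If $\tau$ is the Thom class of~$T$, then
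$\Sq^2(v\tau )=(Dv)\tau$ and $\Sq^1\tau =0$. The unit of $M\SU$ is an
isomorphism on homotopy groups up to degree two, so the first differentials
are those of stable homotopy: $d_2$ on $E^2_{a,1}$ is the dual of~$D$, and
$d_2$ on $E^2_{a,0}$ is reduction mod~2 followed by the dual of~$D$.

\begin{lem}
\label{lem:squares}
{\rm (i)} The kernel of $D$ on $H^5(K;\Z_2)$ is spanned by the
classes~$Dz_j$.

{\rm (ii)} If $v\in H^6(K;\Z_2)$ and $Dv$ vanishes on $H_8(K)$, then $v$ is
the sum of an element of $DH^4(K;\Z_2)$ and a combination of the
classes~$z_j^2$.
\end{lem}

\begin{pf}
(i) By (2), the classes $y_kz_j$ and $Dz_j=\zeta_j+cz_j$ form a basis
of~$H^5$. We have $DDz_j=0$, whereas the classes
\begin{equation}
\label{eq:D}
D(y_kz_j)=y_k\zeta_j+y_k^2z_j+cy_kz_j \tag{$*$}
\end{equation}
are linearly independent.

(ii) Pull back along the map $(\CP^{\infty})^s\rightarrow K$ given by
$h_1,\ldots ,h_s$. This sends $z_j$ and $\zeta_j$ to zero and the $y_i$ to
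polynomial generators~$x_i$. With differential~$D$, the algebra
$\Z_2[x_1,\ldots ,x_s]$ is the tensor product of the complexes $\Z_2[x_i]$
with $x_i^r\mapsto (r+c(h_i))x_i^{r+1}$. So it is exact in positive degrees.
The pullback of $Dv$ is zero by hypothesis. Hence, after subtracting some
$Dv'$ from~$v$, we may assume that $v$ pulls back to zero. The hypothesis is
preserved, because $d_2d_2=0$.

Now $v=\sum_{i\leq j}a_{ij}z_iz_j$. A class vanishing on integral homology
is annihilated by~$\Sq^1$, so
\[ 0=\Sq^1Dv=\sum_{i<j}a_{ij}(z_i^2z_j+z_iz_j^2).\]
Therefore $a_{ij}=0$ for $i<j$.
\end{pf}

\begin{prop}
\label{prop:injective}
The homomorphism $\mu :\Om\rightarrow H_7(K)$ is injective.
\end{prop}

\begin{pf}
We compare with the spectral sequence for $M\SU_*(H\Z )$, where $H\Z$ is the
Eilenberg--MacLane spectrum. In total degree four it converges to
$H_4(M\SU )\cong\Z$. The bottom stage of the filtration is the Hurewicz
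image of~$\Omega_4^{\SU}$. This has index~24, since $\Omega_4^{\SU}$ is
generated by the K3 surface, with $c_2=24$. The remaining terms are
\[ H_4(H\Z )\cong\Z_6,\qquad H_3(H\Z ;\Z_2)\cong\Z_2,\qquad
H_2(H\Z ;\Z_2)\cong\Z_2 .\]
Their orders multiply to~24, so all three survive unchanged to~$E^{\infty}$.
The last two are detected by $\Sq^3$ and~$\Sq^2$.

Each class $z_j\tau$ defines a map $T\rightarrow\Sigma^3H\Z$. The induced
homomorphism $\Om\rightarrow M\SU_4(H\Z )\cong\Z$ is zero, because $\Om$ is
finite. Moreover,
\[ \Sq^3(z_j\tau )=z_j^2\tau ,\qquad \Sq^2(z_j\tau )=(Dz_j)\tau .\]

Let $\gamma\in\ker\mu$, and let $\sigma\in H_6(K;\Z_2)$ represent its image
in~$E^{\infty}_{6,1}$. By naturality, $\langle z_j^2,\sigma\rangle =0$ for
all~$j$. Being a $d_2$-cycle, $\sigma$ also annihilates $DH^4(K;\Z_2)$. By
Lemma~\ref{lem:squares}(ii) it annihilates every class that vanishes on
$d_2E^2_{8,0}$, so it is a boundary. Thus $\gamma$ is represented by some
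$\sigma'\in H_5(K;\Z_2)$. Now naturality gives
$\langle Dz_j,\sigma'\rangle =0$, so $\sigma'$ is a boundary by
Lemma~\ref{lem:squares}(i). Hence $\gamma =0$.
\end{pf}

\begin{prop}
\label{prop:upper}
The $p$-primary part of $\Om$ has order at most~$q_p$.
\end{prop}

\begin{pf}
We bound the image of~$\mu$, using Lemma~\ref{lem:kunneth}. For $p\geq 5$
nothing more is needed.

For $p=3$ we use an argument of Thom~\cite{thom54}. On a closed, oriented
7-manifold, Wu's formula reads $P^1z=p_1z$ mod~3 for $z$ of degree three. If
$z$ is an integral torsion class, then $p_1z=0$. So the $s'$ independent
functionals $P^1z_j$ vanish on the image of~$\mu$.

For $p=2$, Wu's formula and $w_2(N)=f^*c$ show that the $ss'$
functionals~(\ref{eq:D}) vanish on the image of~$\mu$. To see that they are
independent on $H_7(K)$, evaluate them on the Pontrjagin products
$h_l\cdot r_{l'}$. The classes $y_k$, $y_k^2$, $z_j$, $\zeta_j$ and $c$ are
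primitive, and $c$ restricts to zero on~$K_{l'}$. Hence
\[ \langle D(y_kz_j),h_l\cdot r_{l'}\rangle =
\delta_{kl}\delta_{jl'}+c(h_l)\langle y_kz_j,r_{l'}\rangle .\]
The second summand can be nonzero only if $k=j=l'$ and $l$ is not finite. So
this matrix is unitriangular.
\end{pf}

\section{Divisors in affine cones}
It remains to construct enough links. The condition $c_1=f^*c$ will be met
by passing to a divisor. This is an algebraic version of the operation of
dualizing $c_1$ in $\SU$-bordism~\cite{cofl66}.

Let $X$ be a smooth, connected projective fourfold with an ample line
bundle~$L$. Let a finite group $G$, possibly trivial, act on $(X,L)$, freely
on the complement $\widetilde{U}$ of the zero section in~$L^{-1}$. Then
$U=\widetilde{U}/G$ is the complement of the vertex $0$ in the affine
variety $\mathrm{Spec}\,(\bigoplus_rH^0(X,L^r))^G$. Embed this variety by
homogeneous functions. The intersection $P$ of $U$ with any sphere about $0$
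is then diffeomorphic to the circle bundle of $L^{-1}$ divided by~$G$, and
$U$ deformation retracts onto it.

\begin{lem}
\label{lem:divisor}
Let $f:U\rightarrow K$ be a continuous map such that $f^*c$ is the Chern
class of an algebraic line bundle. Then there is a class $\gamma_f\in\Lk$
with
\[ \langle v,\mu (\gamma_f)\rangle =
\langle f^*v\cdot (c_1(U)-f^*c),[P]\rangle \]
for all $v\in H^7(K;\Z_m)$ and all~$m$.
\end{lem}

\begin{pf}
There is an algebraic line bundle on $U$ with Chern class $c_1(U)-f^*c$. It
is globally generated, since $U$ is quasi-affine. By Bertini's theorem it
has a section transverse to zero, with zero set~$Z$, say. The affine variety
$Z\cup\{ 0\}$ is smooth away from~$0$, and small spheres about $0$ are
transverse to it~\cite[Corollary~2.9]{miln68}. So for such a sphere,
$N=Z\cap P$ is a link, possibly empty, which is Poincar\'e dual in $P$ to
$c_1(U)-f^*c$. The adjunction formula gives $c_1(N)=f^*c|_N$. Let $\gamma_f$
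be the class of $(N,f|_N)$, with any choice of isomorphism
$\det TN\cong f^*L_c$.
\end{pf}

\begin{prop}
\label{prop:first}
For finite $j<k$, the group $\kappa (\Lk )$ contains $2e_{j;kk}$ and all
$e_{j;ik}$ with $i<k$.
\end{prop}

\begin{pf}
Let $E$ be an elliptic curve, and $b,\theta$ an oriented basis of
$H^1(E;\Z )$. Let $S$ be a del Pezzo surface of degree one, so that
$d=c_1(S)$ is ample and $d^2=1$. Put $X=E\times\CP^1\times S$, and let $x$
be the positive generator of $H^2(\CP^1;\Z )$. The class
$\omega =b\theta +x+d$ is the Chern class of an ample line bundle~$L_0$.
Take $L=L_0^{m_j}$ and $G=1$.

The power map $L_0^{-1}\rightarrow L^{-1}$ defines a cyclic covering of~$U$.
Its class $a\in H^1(U;\Z_{m_j})$ takes the value $1$ on a fibre circle and
satisfies $\beta a=\pm\omega$. For $i\leq k$ and
$\varepsilon\in\{ 0,1\}$, let $f$ classify
\[ ab\otimes h_j+a\theta\otimes h_k+\varepsilon x\otimes h_i
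\in H^2(U;\pi ).\]
This makes sense because $m_jh_k=0$. The class $f^*c=\varepsilon c(h_i)x$ is
algebraic, and
\[ f^*z_j=\pm\omega b,\qquad
c_1(U)-f^*c=d+(2-\varepsilon c(h_i))x.\]
Since $b^2=x^2=0$, integration over the fibre gives
\begin{equation}
\label{eq:one}
\langle f^*z_j\cdot x\cdot a\theta\cdot (c_1(U)-f^*c),[P]\rangle
=\pm\langle b\theta xd^2,[X]\rangle =\pm 1. \tag{$**$}
\end{equation}

We have $f^*z_l=0$ for $l\neq j,k$, and $f^*y_l=0$ for $l>k$. So only
coordinates of $\kappa (\gamma_f)$ with first index $j$ can be nonzero. In
computing these, the summand $ab$ of $f^*y_j$ may be dropped, since its
product with $\omega b$ is zero.

For $i=k$ the only coordinate left is $\kappa_{j;kk}$. As
$\PS (a\theta +x)-\PS (a\theta )=2a\theta x$, equation~(\ref{eq:one}) shows
that the values of $\kappa (\gamma_f)$ for $\varepsilon =1$ and
$\varepsilon =0$ differ by $\pm 2e_{j;kk}$.

For $i<k$ take $\varepsilon =1$. Then $\kappa_{j;ik}=\pm 1$
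by~(\ref{eq:one}). Since $\PS (x)=0$, the only other coordinate that can be
nonzero is $\kappa_{j;kk}$. It is a multiple of~2, because
$(a\theta )^2=0$, and so it can be cancelled by the previous case.
\end{pf}

\section{The prime two}
At odd primes Proposition~\ref{prop:first} already matches the upper bound.
For $p=2$ one further link is needed for each pair of finite summands of
different orders. Here we use 2-sphere bundles whose Euler class is nonzero
but even. Teichner~\cite{teic95} employed such bundles to produce classes in
$H^2(-;\Z_2)$ whose square has no integral lift.

\begin{prop}
\label{prop:second}
Let $p=2$, and let $j<k$ be finite indices with $m_j>m_k$. Then
$e_{j;kk}\in\kappa (\Lk )$.
\end{prop}

\begin{pf}
Write $m=m_k$ and $G=\Z_{2m}$, and keep $E,b,\theta$ as before. Let
$R\rightarrow E$ be the flat $\CP^1$-bundle with monodromy $w\mapsto 1/w$
along the loops on which $b$ is odd. This is a projective surface, on which
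$w\mapsto -w$ defines a fibrewise involution~$\iota$. Choose an ample line
bundle $F$ on $R$ to which $\iota$ lifts as an involution, for instance one
of the form $F_0\otimes\iota^*F_0$. Put
\[ X=R\times\CP^2,\qquad L=F^2\boxtimes\mathcal{O}(1).\]
Let the generator of $G$ act on $X$ by $\iota\times\mathrm{id}$, and on $L$
by the induced lift multiplied by a primitive $2m$-th root of unity. Over a
fixed point, $\iota$ acts trivially on the fibre of~$F^2$. So $G$ acts
freely on~$\widetilde{U}$, and we are in the situation of Section~5.

Let $a\in H^1(BG;\Z_{2m})$ be the generator and $t=\beta a$. We use the same
letters for their pullbacks to~$U$. The equivariant bundle $L$ becomes
trivial over~$\widetilde{U}$. Hence, with $h$ the hyperplane class
of~$\CP^2$,
\[ t=h\quad\mbox{in}\;\; H^2(U;\Z_2).\]

There is a natural map from $U$ to the Borel construction
$R_G=R\times_GEG$, and $\rho :R_G\rightarrow E\times BG$ is the sphere
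bundle of an oriented vector bundle $\eta$ of rank three. Our two
involutions of $\CP^1$ are half-turns about perpendicular axes. So $\eta$ is
a sum of real line bundles with classes $a$, $b$ and $a+b$. Now $a^2=0$
mod~2, since 4 divides~$|G|$. Therefore
\[ w_2(\eta )=ab,\qquad e(\eta )=W_3(\eta )=m\,tb.\]
The Euler class vanishes mod~$m$, so the Gysin sequence provides
$y\in H^2(R_G;\Z_m)$ with $\rho_!y=1$. The coboundary of $y$ is the Thom
class of~$\eta$, and applying $\Sq^2$ gives $\rho_!(y^2)=w_2(\eta )$ mod~2.
Thus
\[ y^2=aby+\rho^*v\quad\mbox{for some}\;\; v\in H^4(E\times BG;\Z_2).\]

Define $f:U\rightarrow K_j\times K_k\subset K$ as follows. Let $f^*y_k=y$,
and let $f^*y_j$ be the image of $a\theta$ under the inclusion
$\Z_{2m}\rightarrow\Z_{m_j}$. Then $f^*z_j=t\theta$ and $f^*c=0$. By
Lemma~\ref{lem:divisor} and Wu's formula on the oriented 9-manifold~$P$, we
have modulo~2
\begin{align*}
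\kappa_{j;kk}(\gamma_f)
&=\langle t\theta y^2w_2(P),[P]\rangle
=\langle\Sq^2(t\theta y^2),[P]\rangle\\
&=\langle t\theta (\Sq^1y)^2+t^2\theta v+t^2\theta aby,[P]\rangle .
\end{align*}
The first summand is the reduction of a torsion class in
$H^9(P;\Z )\cong\Z$, so it vanishes. The second comes from
$H^9(E\times BG;\Z_2)$ and is therefore a multiple of~$t^3$. It vanishes
because $h^3=0$.

In the third summand, $t^2\theta b=h^2\theta b$ is dual to a fibre $Q$ of
$P\rightarrow E\times\CP^2$. This fibre is a circle bundle over $\CP^1$
divided by~$G$. In the mod~2 equivariant cohomology of~$\CP^1$, the class
$y$ differs from the dual of the fixed point $w=0$ by a multiple of~$t$, and
$t=h=0$ on~$Q$. So $y|_Q$ is dual to the circle $S^1/G$ over $w=0$, on which
$a$ takes the value~1 mod~2. It follows that $\kappa_{j;kk}(\gamma_f)$ is
odd.

The only other coordinate of $\kappa (\gamma_f)$ that can be nonzero is
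$\kappa_{j;jk}$, and Proposition~\ref{prop:first} allows us to cancel it.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:group}]
By Propositions \ref{prop:first} and~\ref{prop:second}, the $p$-group
$\kappa (\Lk )$ has order at least~$q_p$. By Proposition~\ref{prop:upper},
the $p$-primary part of $\Om$ has order at most~$q_p$. So it has order
exactly~$q_p$, it is contained in $\Lk$, and $\kappa$ is injective on it.
This holds for every prime.
\end{pf}

The computation also identifies exactly how far the hypothesis on $\pi_2$ in
\cite[Theorem~1.3]{bcs14} can be relaxed.

\begin{cor}
All closed, simply connected almost contact $7$-manifolds with
$\pi_2\cong\pi$ are Stein fillable if and only if the torsion subgroup of
$\pi$ is cyclic.
\end{cor}

\begin{pf}
The torsion subgroup is cyclic precisely when $q_p=1$ for all~$p$. In that
case $\Om =0$ for every~$c$, and (S2) applies. Otherwise choose a nonzero
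class in $\Omega_7(\pi ,0)$. By surgery below the middle dimension it has a
representative $M$ with $M\rightarrow B$ 3-connected. The stably complex
structure of $M$ comes from an almost contact structure, by the connectivity
of $(\SO /\U ,\SO (7)/\U (3))$. By Proposition~\ref{prop:injective},
condition (ii) of Theorem~\ref{thm:stein} fails.
\end{pf}

For an explicit example, let $M_m$, $m\geq 2$, be Smale's simply connected
spin 5-manifold with $H_2(M_m)\cong\Z_m\oplus\Z_m$, see~\cite{smal62}. Then
$H_4(S^2\times M_m)\cong\Z_m\oplus\Z_m$. No nonzero class in this group is
spherical, because $H_4$ vanishes for both factors. So $S^2\times M_m$
bounds no Stein domain, although each homotopy class of almost contact
structures on it contains a strictly pseudoconvex CR structure.

\end{document}
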